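\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Universality for the volume of the zero cell of\\ stationary Poisson hyperplane tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the zero cell of a stationary Poisson hyperplane tessellation of $\R^n$ with an arbitrary directional distribution. The main result is that the logarithm of its volume is approximately normal, with an error bound that depends on $n$ only and tends to zero polynomially. We also show that the variance of the log-volume always lies between $n/81$ and $2n$, that the volume is typically smaller than its mean by an exponential factor, and that its moments satisfy a reverse H\"older inequality with explicit constants.
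\end{abstract}

\section{Introduction}

Most of what is known about random tessellations in high dimensions has been obtained with the help of rotation invariance. Alishahi and Sharifitabar \cite{AS} proved that the volume of the typical Poisson-Voronoi cell becomes deterministic as the dimension $n$ grows. H\"orrmann and Hug \cite{HH} placed this phenomenon in a family of isotropic Poisson hyperplane tessellations indexed by a distance exponent $r$, and expressed the variance of the volume of the zero cell as a double integral. They found that concentration persists if $r$ is proportional to $n$. For fixed $r$, and thus for the classical stationary tessellation ($r=1$), the variance diverges even after the mean has been normalized. The isotropic theory has since been extended to face numbers \cite{HHRT,Kab}, to the distribution of mass inside the cell \cite{OR} and to the shape of the Voronoi cell \cite{IKM}. For the typical Poisson-Delaunay simplex all moments of the volume are explicit, and Gusakova and Th\"ale \cite{GT} deduced from them a central limit theorem for the log-volume.

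\medskip

A diverging variance leaves open how the volume is distributed. Moreover, the isotropic tessellation is just one member of a very large class: every even probability measure on the sphere which is not concentrated on a great subsphere is the directional distribution of a stationary Poisson hyperplane tessellation. This class is the subject of the monograph \cite{HSbook}. If there are only $n$ hyperplane directions, the zero cell is a parallelepiped with independent edge lengths. If the directions are uniform, it is a relative of the spherical perceptron of statistical mechanics, whose volume was analysed by Shcherbina and Tirozzi \cite{ST}. Central limit theorems for free energies of perceptron models are proved in \cite{Tindel} and \cite{DGHL}; they concern random constraints with independent coordinates. A general directional distribution offers neither independence nor symmetry, and we know of no earlier limit theorem for the volume in this generality.

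We show that all these tessellations behave alike. If $V$ is the volume of the zero cell of \emph{any} stationary Poisson hyperplane tessellation of $\R^n$ and $\mathcal N$ is standard normal, then
\[
\frac{n}{81}\le \Var[\log V]\le 2n
\qquad\text{and}\qquad
d_W\bigg(\frac{\log V-\E\log V}{\sqrt{\Var[\log V]}},\,\mathcal N\bigg)\le C\,n^{-1/55},
\]
where $d_W$ is the Wasserstein distance and $C$ is an absolute constant. Since $\PP(V\le v)$ is the proportion of space covered by cells of volume at most $v$, this is a log-normal law for the volume-weighted cell sizes of the entire tessellation.

\medskip

The results are arranged as follows. Section 2 describes the model and the tools that we quote. In Section 3 we prove a reverse H\"older inequality for all moments of $V$ of order greater than $-1$ (Theorem \ref{T1}), which implies that $\log V$ is concentrated on the scale $\sqrt n$. Theorem \ref{T2} in Section 4 shows that this scale is always the correct one, and that $\log\E V-\E\log V$ is always of order $n$. Corollary \ref{C1} concludes that the divergence observed in \cite{HH} for $r=1$ occurs for every directional distribution, and that it is caused by exponentially rare cells. The central limit theorem is Theorem \ref{T3} in Section 5. Its scope and limitations are discussed in Remarks \ref{R2} and \ref{R3}.

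The proofs regard the uniform distribution on the cell as the posterior distribution of an unknown point, of which one has observed on which side of each hyperplane it lies. Several ingredients are borrowed. Lemma \ref{L1} is known as mass transport in stochastic geometry and as the Nishimori identity in statistical physics. Adding a little Gaussian side information is a standard device in Bayesian inference (see \cite{BP}), and strong log-concavity is used for the perceptron in \cite{ST}. The reduction of a central limit theorem to the concentration of an overlap between two correlated systems appears in \cite{CDP}, and the control of such an overlap by an operator norm goes back to \cite{Ch}. Two further steps make the argument independent of the directional distribution. The homogeneity of the intensity measure yields a linear position in which the directions are well spread (Lemma \ref{L3}). It also yields identities which show that a suitable smoothing of the cell changes the log-volume by a constant plus a term of order $o(\sqrt n)$ (Lemmas \ref{L4} and \ref{L5}).

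\section{Preliminaries}

Our notation is that of \cite{SW} and \cite{HH}. The space $\R^n$, $n\ge2$, has origin $o$, scalar product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$ and volume $V_n$. For $u\in S^{n-1}$ we abbreviate $x_u:=\langle x,u\rangle$ and put $H(u,t):=\{x:x_u=t\}$ and $H^-(u,t):=\{x:x_u\le t\}$. If $\rho$ is a probability measure on $\R^n$, then $\rho(f)$ is the integral of $f$ and $\Sigma(\rho)$ is the covariance matrix. The letters $c,C$ stand for positive absolute constants, whose values may change from line to line.

Let $X$ be a stationary Poisson hyperplane process in $\R^n$. Its intensity measure is
\[
\Theta(\cdot)=2\gamma\int_{S^{n-1}}\int_0^\infty\one\{H(u,t)\in\cdot\}\,dt\,\varphi(du),
\]
with an intensity $\gamma>0$ and an even probability measure $\varphi$, the \emph{directional distribution}. Throughout, we assume only that $\varphi$ is not concentrated on a great subsphere. We put $\nu:=2\gamma\varphi$ and $|\nu|:=2\gamma$, and view $X$ as a process of pairs $(u,t)$ with intensity measure $\nu(du)\,dt$. The \emph{zero cell} and its volume are
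\[
Z_0:=\bigcap_{(u,t)\in X}H^-(u,t),\qquad V:=V_n(Z_0).
\]
Almost surely $Z_0$ is a polytope with $o$ in its interior, and its diameter has finite moments of all orders. Further, $\E V^{-1}$ is the intensity of the cells and hence finite, and $\E V=2^{-n}n!\,V_n(\Pi^\circ)$, where $\Pi^\circ$ is the polar of the associated zonoid; see \cite[Sections 10.3 and 10.4]{SW} and \cite{HSbook}.

Let $\mu$ be the uniform distribution on $Z_0$ and let $F_u(t):=\mu(x_u\le t)$. This is the distribution function of a log-concave density. Adding the point $(u,t)$ to $X$ multiplies $V$ by $F_u(t)$.

\medskip

Besides the Mecke formula we use three facts about a Poisson process $\eta$ with a $\sigma$-finite, non-atomic intensity measure $\Lambda$. For a square integrable functional $G=G(\eta)$ let $D_wG:=G(\eta\cup\{w\})-G(\eta)$. First (see \cite[Chapter 18]{LP}),
\begin{equation}\label{poinc}
\int(\E D_wG)^2\,\Lambda(dw)\le\Var[G]\le\E\int(D_wG)^2\,\Lambda(dw).
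\end{equation}
Second, if $G>0$ is integrable and $R_w:=G(\eta\cup\{w\})/G(\eta)$, then by \cite[Theorem 1.1]{Wu}
\begin{equation}\label{wu}
\E[G\log G]-\E G\,\log\E G\le\E\Big[G\int(R_w\log R_w-R_w+1)\,\Lambda(dw)\Big].
\end{equation}
Third, for $a\in[0,1]$ let $\eta_0,\eta_1,\eta_2$ be independent Poisson processes with intensity measures $a\Lambda$, $(1-a)\Lambda$, $(1-a)\Lambda$, and put
\[
\Gamma_a:=\int D_wG(\eta_0\cup\eta_1)\,D_wG(\eta_0\cup\eta_2)\,\Lambda(dw).
\]
If the right-hand side of \eqref{poinc} is finite, then for every $\sigma>0$
\begin{equation}\label{stein}
d_W\Big(\frac{G-\E G}{\sigma},\mathcal N\Big)\le\frac{|\sigma^2-\Var[G]|}{\sigma^2}+\frac1{\sigma^2}\int_0^1\E|\Gamma_a-\E\Gamma_a|\,da+\frac1{\sigma^3}\,\E\int|D_wG|^3\,\Lambda(dw).
\end{equation}
This is \cite[Theorem 3.1]{PSTU}, combined with Mehler's formula \cite[Section 3]{LPS}, which also gives $\Var[G]=\int_0^1\E\Gamma_a\,da$, and with the inequalities of Jensen and H\"older.

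Finally, call a probability measure $\rho$ on $\R^n$ \emph{$\delta$-log-concave} if its density is the product of $e^{-\delta\|x\|^2/2}$ and a log-concave function. For such a measure, a Lipschitz function $f$ and $s\in\R$ we have (see \cite{BL})
\begin{equation}\label{herbst}
\log\rho\big(e^{s(f-\rho(f))}\big)\le\frac{s^2\Lip(f)^2}{2\delta},\qquad \Var_\rho[f]\le\frac{\Lip(f)^2}{\delta}.
\end{equation}
Some elementary one-dimensional facts are collected in the appendix.

\section{A general inequality for the moments}

Write $\|V\|_\theta:=(\E V^\theta)^{1/\theta}$ for $\theta\neq0$ and $\|V\|_0:=\exp(\E\log V)$. By H\"older's inequality this is a non-decreasing function of $\theta$. The following theorem limits its growth. For $p\in(0,1]$ we put
\[
k_\theta(p):=\frac{1-p^\theta}{\theta}\quad(\theta\ne0),\qquad k_0(p):=-\log p .
\]

\begin{theorem}\label{T1}
For every directional distribution, the function $\theta\mapsto(1+\theta)^{-n}\|V\|_\theta$ is non-increasing on $(-1,\infty)$. In particular,
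\begin{equation}\label{tail}
\PP\big(|\log V-\E\log V|\ge s\big)\le2\exp\Big(-\frac{s^2}{8n}\Big),\qquad 0\le s\le2n .
\end{equation}
\end{theorem}

\begin{proof}
We use Lemmas \ref{L1} and \ref{L2} below. Let $\theta>-1$, $\theta\ne0$, and put $j(p):=\theta p^\theta\log p-p^\theta+1$. With $z=-\log p$ we have
\[
\frac{j(p)}{k_\theta(p)}=\theta\Big(1-\frac{\theta z}{e^{\theta z}-1}\Big),
\]
which increases with $z$ for either sign of $\theta$, and so decreases with $p$. Moreover $\int_0^1j=\theta^2/(1+\theta)^2$ and $\int_0^1k_\theta=1/(1+\theta)$. We apply \eqref{wu} to $V^\theta$, then \eqref{cov}, then Lemma \ref{LA}, and finally \eqref{cov} and Lemma \ref{L2}. This gives
\begin{align*}
\E[V^\theta\log V^\theta]-\E V^\theta\log\E V^\theta
&\le\E\Big[V^\theta\int_{S^{n-1}}\int_\R F_u\,j(F_u)\,d\tau\,\nu(du)\Big]\\
&\le\frac{\theta^2}{1+\theta}\,\E\Big[V^\theta\int_{S^{n-1}}\int_\R F_u\,k_\theta(F_u)\,d\tau\,\nu(du)\Big]
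=\frac{n\theta^2}{1+\theta}\,\E V^\theta .
\end{align*}
The left-hand side equals $\theta^2\,\E V^\theta\,\frac{d}{d\theta}\log\|V\|_\theta$, and $\|V\|_\theta$ is continuous at $0$. This proves the monotonicity. Comparing with $\theta=0$, we get
\begin{equation}\label{mgf}
\log\E\, e^{\theta(\log V-\E\log V)}\le n\theta\log(1+\theta),\qquad\theta>-1 .
\end{equation}
For $|\theta|\le1/2$ the right-hand side is at most $2n\theta^2$, and Markov's inequality with $\theta=\pm s/(4n)$ yields \eqref{tail}.
\end{proof}

\begin{remark}
For $k\in\mathbb N$ we obtain $\E V^k\le(\frac{k+1}{2})^{kn}(\E V)^k$. In the isotropic case, \cite[Proposition 1]{HH} has in this place the factor $(kn)!/(n!)^k$, which is $k^{kn}$ up to a power of $n$.
\end{remark}

The first lemma says that the origin cannot be distinguished from a random point of the cell. We need it for three models and therefore state it abstractly. Let $\omega$ be a random element, to which an integrable function $L_\omega\ge0$ on $\R^n$ with $L_\omega(o)>0$ is assigned. Suppose that whenever $L_\omega(x)>0$ a shifted element $T_x\omega$ is defined, with $L_{T_x\omega}=L_\omega(x+\cdot)$ and $T_{-x}T_x\omega=\omega$. Let $\mu_\omega$ be the probability measure with density proportional to $L_\omega$.

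\begin{lemma}\label{L1}
Assume that, for all $x\in\R^n$ and all measurable $f\ge0$,
\begin{equation}\label{balance}
\E\big[f(T_x\omega)\,L_\omega(x)/L_\omega(o)\big]=\E\big[f(\omega)\,\one\{L_\omega(-x)>0\}\big].
\end{equation}
Then, for all non-negative or integrable $f$,
\begin{equation}\label{swap}
\E\int f(\omega,x)\,\mu_\omega(dx)=\E\int f(T_x\omega,-x)\,\mu_\omega(dx).
\end{equation}
Condition \eqref{balance} holds if $\omega=X$, if $L_\omega$ is the indicator function of the interior of $Z_0$, and if $T_x$ replaces each $(u,t)$ by $(u,t-x_u)$.
\end{lemma}

\begin{proof}
The number $|L_\omega|:=\int L_\omega$ is invariant under the shifts. Applying \eqref{balance} to the function $\omega\mapsto f(T_{-x}\omega,x)L_\omega(-x)/|L_\omega|$, we obtain
\[
\E\big[f(\omega,x)L_\omega(x)/|L_\omega|\big]=\E\big[f(T_{-x}\omega,x)L_\omega(-x)/|L_\omega|\big].
\]
Integration over $x$ gives \eqref{swap}.

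The event $x\in Z_0$ has probability $\exp(-\int(x_u)_+\,\nu(du))$. Since $\nu$ is even, the event $-x\in Z_0$ has the same probability. Given the first event, $T_xX$ is a Poisson process with intensity measure $\one\{t>\max(0,-x_u)\}\,\nu(du)\,dt$. This is also the law of $X$ given the second event, which proves the last assertion.
\end{proof}

Two special cases of \eqref{swap} will be used repeatedly. If $h\ge0$ is \emph{covariant} in the sense that $h(T_x\omega,\tau)=h(\omega,\tau+x_u)$, then the choice $f=\int_0^\infty h(\omega,t)\,dt$ gives
\begin{equation}\label{cov}
\E\int_0^\infty h(\omega,t)\,dt=\E\int_\R\mu_\omega(x_u\le\tau)\,h(\omega,\tau)\,d\tau .
\end{equation}
The choice $f=\mu_\omega(x_u^2)$ gives
\begin{equation}\label{second}
\E\,\mu_\omega(x_u^2)=2\,\E\langle\Sigma(\mu_\omega)u,u\rangle .
\end{equation}

The second lemma expresses the homogeneity of $\Theta$.

\begin{lemma}\label{L2}
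For $\theta>-1$ we have $\E\big[V^\theta\int k_\theta(F_u(t))\,d\Theta\big]=n\,\E V^\theta$.
\end{lemma}

\begin{proof}
Decomposing $Z_0$ into cones with apex $o$, we get $nV=\sum_{(u,t)\in X}t\,V_{n-1}(Z_0\cap H(u,t))$. Multiply by $V^{\theta-1}$ and use the Mecke formula. After $(u,t)$ has been added, the cell has volume $VF_u(t)$, and its facet in $H(u,t)$ has area $VF_u'(t)$. Hence
\[
n\,\E V^\theta=\E\Big[V^\theta\int t\,F_u'(t)\,F_u(t)^{\theta-1}\,d\Theta\Big].
\]
Now integrate by parts in $t$, using that $k_\theta'(p)=-p^{\theta-1}$, that $F_u(0)>0$ and that $F_u(t)=1$ for large $t$.
\end{proof}

Call a function $k\colon(0,1]\to[0,\infty)$ \emph{admissible} if it is integrable, $k(1)=0$ and $k/k_0$ is non-increasing on $(0,1)$. Lemma \ref{L2} with $\theta=0$, \eqref{cov} and Lemma \ref{LA} show that
\begin{equation}\label{adm}
\E\int k(F_u(t))\,d\Theta\le n\int_0^1k(p)\,dp\qquad\text{for admissible }k .
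\end{equation}

\section{Variance inequalities}

An invertible linear map takes $X$ to another stationary Poisson hyperplane process and multiplies $V$ by a constant. The matrix $\E\,\Sigma(\mu)$ is finite and positive definite. In proving Theorems \ref{T2} and \ref{T3} we may therefore assume that it is the identity matrix, and we then say that $X$ is in \emph{normal position}.

\begin{theorem}\label{T2}
For every directional distribution,
\[
\frac n{81}\le\Var[\log V]\le2n\qquad\text{and}\qquad c\,n\le\log\E V-\E\log V\le n\log2 .
\]
\end{theorem}

\begin{proof}
The upper bounds follow from \eqref{poinc} and \eqref{adm} with $k(p)=\log^2p$, and from \eqref{mgf} with $\theta=1$. For the lower bounds let $X$ be in normal position, so that $|\nu|\le3n$ by Lemma \ref{L3} below.

Put $q(u,t):=\E[1-F_u(t)]$. Since $-\log p\ge1-p$, \eqref{poinc} gives $\Var[\log V]\ge\int q^2\,d\Theta$. By \eqref{cov}, Lemma \ref{LA} for the pair $k_0,k_1$, and Lemma \ref{L2}, we have $\int q\,d\Theta\ge n/2$. The evenness of $\nu$ and \eqref{second} give
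\[
\int t\,q\,d\Theta=\frac14\int\E\,\mu(x_u^2)\,\nu(du)=\frac{|\nu|}2\le\frac{3n}2 .
\]
Hence $\int q\,(1-t/9)_+\,d\Theta\ge n/3$, whereas $\int(1-t/9)_+^2\,d\Theta=3|\nu|\le9n$. The Cauchy--Schwarz inequality now shows that $\int q^2\,d\Theta\ge n/81$.

For the remaining bound let $\beta(t):=\log(1+t)$ and $\varepsilon\in(0,1]$. Let $Z'$ and $Z_\varepsilon$ be the zero cells obtained when each $(u,t)\in X$ is replaced by $(u,\beta(t))$ and by $(u,t+\varepsilon\beta(t))$, respectively. The process defining $Z'$ has intensity measure $e^s\,\nu(du)\,ds$. By \v Sid\'ak's inequality \cite{Sid}, the standard Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Therefore
\[
\E\log V_n(Z')\ge|\nu|\int_0^\infty e^s\log\PP(|\mathcal N|\le s)\,ds\ge-Cn .
\]
On the other hand, the entropy $\log V$ of $\mu$ is at most $\frac n2\log(2\pi e\tr\Sigma(\mu)/n)$, so that $\E\log V\le Cn$. Since $Z_\varepsilon\supset Z_0+\varepsilon Z'$, the Brunn--Minkowski inequality and the convexity of $(a,b)\mapsto\log(e^a+\varepsilon e^b)$ imply
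\[
\E\log V_n(Z_\varepsilon)\ge\E\log V+n\log(1+c\varepsilon).
\]
The intensity measure of the process defining $Z_\varepsilon$ has density $h(s)=1/(1+\varepsilon\beta'(t))$ at $s=t+\varepsilon\beta(t)$ with respect to $\Theta$. The relative entropy of this process with respect to $X$ is thus
\[
|\nu|\int_0^\infty(h\log h-h+1)\,ds\le|\nu|\int_0^\infty(1-h)^2\,ds\le\varepsilon^2|\nu|\int_0^\infty\beta'(t)^2\,dt\le3\varepsilon^2n .
\]
The Gibbs variational inequality gives $\log\E V\ge\E\log V+n\log(1+c\varepsilon)-3\varepsilon^2n$, and we take for $\varepsilon$ a small absolute constant.
\end{proof}

\begin{lemma}\label{L3}
If $X$ is in normal position, then $\int\langle u,v\rangle^2\,\nu(du)\le3$ for all $v\in S^{n-1}$. In particular, $|\nu|\le3n$.
\end{lemma}

\begin{proof}
For a convex body $K$ let $Q(K)$ be the variance of $x_v$ when $x$ is uniform in $K$. Superimpose on $X$ an independent process $X'$ with intensity measure $\varepsilon\Theta$. The new zero cell is distributed as $Z_0/(1+\varepsilon)$, so its expected value of $Q$ is $(1+\varepsilon)^{-2}$. By \eqref{swap} and the stationarity of $X'$, this number is also the expectation of $\sum_K Q(K)V_n(K)/V$, where $K$ runs through the pieces into which $X'$ cuts $Z_0$.

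By the law of total variance, the sum never exceeds $Q(Z_0)$. If exactly one hyperplane $H(u,\tau)$ of $X'$ cuts $Z_0$, the difference is
\[
R(u,\tau):=\frac{\Cov_\mu(x_v,\one\{x_u\le\tau\})^2}{F_u(\tau)(1-F_u(\tau))}.
\]
Put $R:=0$ for hyperplanes which do not cut $Z_0$. If $N<\infty$ denotes the $\Theta$-measure of the hyperplanes meeting $Z_0$, it follows that
\[
1-(1+\varepsilon)^{-2}\ge\varepsilon\,\E\Big[e^{-\varepsilon N}\,\frac12\int_{S^{n-1}}\int_\R R(u,\tau)\,d\tau\,\nu(du)\Big].
\]
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we find $\E\int\!\!\int R\,d\tau\,\nu(du)\le4$.

Let $\sigma_u^2:=\langle\Sigma(\mu)u,u\rangle$. We have $\int\Cov_\mu(x_v,\one\{x_u\le\tau\})\,d\tau=-\langle\Sigma(\mu)u,v\rangle$ and, by \eqref{gini}, $\int F_u(1-F_u)\,d\tau\le\sigma_u/\sqrt2$. Two applications of the Cauchy--Schwarz inequality and the bound $\E\sigma_u\le1$ give
\[
\E\int_\R R(u,\tau)\,d\tau\ge\sqrt2\;\E\frac{\langle\Sigma(\mu)u,v\rangle^2}{\sigma_u}\ge\sqrt2\,\frac{\langle u,v\rangle^2}{\E\sigma_u}\ge\sqrt2\,\langle u,v\rangle^2 .
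\]
Thus $\int\langle u,v\rangle^2\,\nu(du)\le2\sqrt2<3$. Summation over an orthonormal basis bounds $|\nu|$.
\end{proof}

\begin{corollary}\label{C1}
For every directional distribution,
\[
\PP\Big(3^{-n}\le\frac V{\E V}\le e^{-cn}\Big)\ge1-2e^{-cn}
\qquad\text{and}\qquad
\frac18\,e^{cn}\le\frac{\E V^2}{(\E V)^2}\le\Big(\frac94\Big)^n .
\]
\end{corollary}

\begin{proof}
The first assertion combines Theorem \ref{T2} with \eqref{tail}. The upper bound in the second is contained in Theorem \ref{T1}. The lower bound is trivial if $e^{cn}\le2$. Otherwise it follows from the first assertion and the inequality $(\E V)^2/4\le\E V^2\cdot\PP(V\ge\E V/2)$.
\end{proof}

\section{Normal approximation}

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that, for every $n\ge2$ and every stationary Poisson hyperplane tessellation of $\R^n$, the random variable $W:=(\log V-\E\log V)/\sqrt{\Var[\log V]}$ satisfies
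\[
d_W(W,\mathcal N)\le C\,n^{-1/55}\qquad\text{and}\qquad\sup_{s\in\R}|\PP(W\le s)-\PP(\mathcal N\le s)|\le C\,n^{-1/110}.
\]
\end{theorem}

We cannot apply \eqref{stein} to $\log V$ directly, since we have not excluded that $Z_0$ is very long in some directions and very thin in others. A Gaussian weight will remove the first difficulty, and a softening of the facets the second.

Let $X$ be in normal position. Since $d_W(W,\mathcal N)\le2$, we may assume $n$ to be so large that
\[
\delta:=n^{-1/27}\le\frac1{10},\qquad\text{and we put}\qquad\ell:=\log\frac1\delta .
\]
Let $\psi(z):=1/(1+e^{-z})$. Attach to the points of $X$ independent marks $\zeta$ with density $\psi'$. The marked process $X^*$ has intensity measure $M:=\nu(du)\,dt\,\psi'(\zeta)\,d\zeta$. The points $w=(u,\tau):=(u,t+\delta\zeta)$ form a Poisson process $Y$ on $S^{n-1}\times\R$ with intensity measure
\[
\Lambda(dw):=\psi(\tau/\delta)\,dw,\qquad\text{where }dw:=\nu(du)\,d\tau .
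\]
Let $y$ be an independent centred Gaussian vector whose covariance matrix is $\delta^{-1}$ times the identity. With $\psi_w(x):=\psi((\tau-x_u)/\delta)$ we define
\[
\widehat L(x):=e^{-\delta\|x-y\|^2/2}\,\one\{x\in\operatorname{int}Z_0\},\qquad
\widetilde L(x):=e^{-\delta\|x-y\|^2/2}\prod_{w\in Y}\psi_w(x).
\]
Only finitely many points of $Y$ have $\tau<0$, and $\sum_{w\in Y}e^{-\tau/\delta}<\infty$. So the product converges locally uniformly, together with its derivatives. Let $\widehat\mu$ and $\widetilde\mu$ be the probability measures with densities proportional to $\widehat L$ and $\widetilde L$. Both are $\delta$-log-concave. We put
\[
\widehat F_u(t):=\widehat\mu(x_u\le t),\qquad P(w)=P_u(\tau):=\widetilde\mu(\psi_w),\qquad G:=\log\int_{\R^n}\widetilde L(x)\,dx .
\]
Thus $P_u$ is the distribution function of the log-concave variable $x_u+\delta\zeta'$, where $x\sim\widetilde\mu$ and $\zeta'\sim\psi'$ are independent. As a functional of $Y$, $G$ satisfies $D_wG=\log P(w)$. Given $y$, it is square integrable. Indeed, $G-\frac n2\log(2\pi/\delta)$ is non-positive, and by Jensen's inequality it is at least the square integrable Poisson sum $\sum_{w\in Y}\int\log\psi_w\,d\rho_y$, where $\rho_y$ is the Gaussian measure with density proportional to $e^{-\delta\|x-y\|^2/2}$.

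\begin{proof}[Proof of Theorem \ref{T3}]
We use Lemmas \ref{L4}, \ref{L5} and \ref{L7} below. Let $\sigma^2:=\Var[\log V]$, which is at least $n/81$, and let $\kappa(y)^2:=\Var[\log V-G\mid y]$. Note that $V$ is independent of $y$. Given $y$, the Wasserstein distance between $W$ and $(G-\E[G\mid y])/\sigma$ is at most $\kappa(y)/\sigma$, and
\[
\big|\sigma^2-\Var[G\mid y]\big|\le\kappa(y)\,(2\sigma+\kappa(y)).
\]
Apply \eqref{stein} to $G$ conditionally on $y$, and then average over $y$. We have $\E\kappa(y)^2\le C\delta\ell^2n$ by Lemma \ref{L5}, $\E|\Gamma_a-\E[\Gamma_a\mid y]|\le C\sqrt\delta\,\ell\,n$ by Lemma \ref{L7}, and $\E\int|\log P|^3\,d\Lambda\le12n$ by Lemma \ref{L4}. Hence
\[
d_W(W,\mathcal N)\le C\big(\sqrt\delta\,\ell+\delta\ell^2+n^{-1/2}\big)\le C\,n^{-1/54}\log n .
\]
The Kolmogorov distance to $\mathcal N$ is at most twice the square root of the Wasserstein distance.
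\end{proof}

Lemma \ref{L1} applies to the two new models, that is, to $\omega=(X^*,y)$ with $\widehat L$ and to $\omega=(Y,y)$ with $\widetilde L$. Here $T_x$ subtracts $x_u$ from $t$, respectively from $\tau$, subtracts $x$ from $y$, and keeps the marks. By independence, \eqref{balance} can be checked for each component separately. For $X^*$ the proof of Lemma \ref{L1} applies, and for $y$ it is the formula for a shifted Gaussian density. For $Y$, note that the ratio $\psi_w(x)/\psi_w(o)$ is bounded in $w$, that $\int|\psi_w(x)-\psi_w(o)|\,dw<\infty$, and that
\[
\int(\psi_w(x)-\psi_w(o))\,dw=-\int x_u\,\nu(du)=0 .
\]
Therefore $\prod_{w\in Y}\psi_w(x)/\psi_w(o)$ is the density, with respect to the law of $Y$, of the Poisson process with intensity measure $\psi_w(x)\,dw$. The shift $T_x$ maps this process to a copy of $Y$, as required.

The next lemma shows that the identity of Lemma \ref{L2} for $\theta=0$ survives the smoothing almost unchanged.

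\begin{lemma}\label{L4}
We have
\[
(1-\delta)n\le\E\int|\log\widehat F_u(t)|\,d\Theta\le n\qquad\text{and}\qquad\E\int|\log P|\,d\Lambda\le(1+10\delta)n .
\]
Moreover, $\E\int k(P)\,d\Lambda\le2n\int_0^1k(p)\,dp$ for every admissible $k$.
\end{lemma}

\begin{proof}
Let $\mu_\omega$ be either $\widehat\mu$ or $\widetilde\mu$. By \eqref{second} and \eqref{herbst}, $\E\mu_\omega(\|x\|^2)=2\,\E\tr\Sigma(\mu_\omega)<\infty$. By \eqref{swap}, the functions $\langle x,x-y\rangle$ and $\langle x,y\rangle$ have the same mean, and their sum is $\|x\|^2$. Hence
\begin{equation}\label{mmse}
\E\,\mu_\omega(\langle x,x-y\rangle)=\E\tr\Sigma(\mu_\omega).
\end{equation}

Apply the divergence theorem to the vector field $x\,e^{-\delta\|x-y\|^2/2}$ on $Z_0$ and divide by $\int\widehat L$. The boundary term is a sum over the facets, which we treat by the Mecke formula as in Lemma \ref{L2}. The result is
\[
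n-\delta\,\E\tr\Sigma(\widehat\mu)=\E\int t\,\frac{\widehat F_u'(t)}{\widehat F_u(t)}\,d\Theta=\E\int|\log\widehat F_u(t)|\,d\Theta .
\]
Let $m$ be the centroid of $Z_0$. Using \eqref{swap} with $f=\|m\|^2$, once for $\widehat\mu$ and once for $\mu$, we get
\[
\E\tr\Sigma(\widehat\mu)\le\E\,\widehat\mu(\|x-m\|^2)=\E\|m\|^2=\E\,\mu(\|x-m\|^2)=n .
\]
This proves the first assertion.

For the second, put $z_w:=(\tau-x_u)/\delta$. Since $\psi'=\psi(1-\psi)$ and $x_u/\delta=\tau/\delta-z_w$, the identity $\int\operatorname{div}(x\widetilde L)\,dx=0$ reads
\begin{equation}\label{div}
n=\delta\,\widetilde\mu(\langle x,x-y\rangle)+\sum_{w\in Y}\widetilde\mu\Big(\Big(\frac\tau\delta-z_w\Big)(1-\psi(z_w))\Big).
\end{equation}
If $x$ is sampled from $\widetilde\mu$, then by \eqref{swap} the numbers $z_w$, $w\in Y$, form a Poisson process with intensity measure $\delta|\nu|\psi(z)\,dz$. In particular $\sum_w(1+|z_w|)(1-\psi(z_w))$ is square integrable. As $\E\widetilde\mu(\|x\|^2)<\infty$, this justifies \eqref{div} and shows that all its terms are absolutely integrable. It also shows that $\sum_wz_w(1-\psi(z_w))$ has mean $\delta|\nu|\int z\psi'(z)\,dz=0$. From \eqref{mmse}, \eqref{div} and the Mecke formula we now obtain
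\[
n\ge\E\sum_{w\in Y}\frac\tau\delta\,\widetilde\mu(1-\psi_w)=\E\int\tau\,\frac{P_u'(\tau)}{P_u(\tau)}\,\psi(\tau/\delta)\,dw,
\]
because $P_u'(\tau)=\widetilde\mu(\psi_w(1-\psi_w))/\delta$. The last formula also gives $0\le P_u'/P_u\le1/\delta$. Writing $|\log P_u(\tau)|=\int_\tau^\infty P_u'/P_u$ and using Fubini's theorem and \eqref{logistic}, we find
\[
\int_\R|\log P_u|\,\psi(\tau/\delta)\,d\tau=\int_\R\frac{P_u'}{P_u}\,\delta\log(1+e^{\tau/\delta})\,d\tau\le\int_\R\tau\,\frac{P_u'}{P_u}\,\psi(\tau/\delta)\,d\tau+\frac{\pi^2}3\,\delta .
\]
Since $|\nu|\le3n$, the second assertion follows.

Finally, \eqref{swap} gives $\E\int k(P_u)\psi(\tau/\delta)\,d\tau=\E\int P_u\,k(P_u)\,d\tau$ for every $k\ge0$. So the last assertion follows from the second one and Lemma \ref{LA}.
\end{proof}

Lemma \ref{L4} compares only the means of the difference operators. Combined with Lemma \ref{L1}, it forces the operators themselves to be close.

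\begin{lemma}\label{L5}
We have $\E\Var[\log V-G\mid y]\le C\delta\ell^2n$.
\end{lemma}

\begin{proof}
Consider the following non-negative random functions of $(u,t,\zeta)$:
\[
A:=-\log\widehat F_u(t),\qquad B_1:=-\log F_u(t),\qquad B_2:=-\log P_u(t+\delta\zeta).
\]
By \eqref{poinc}, applied to $X^*$ conditionally on $y$, the quantity to be estimated is at most $\E\int(B_1-B_2)^2\,dM$. It is therefore enough to bound $\E\int\Delta_i^2\,dM$ for $\Delta_i:=B_i-A$, $i=1,2$. Lemmas \ref{L2} and \ref{L4} show that
\begin{equation}\label{meanD}
\E\int\Delta_i\,dM\le11\,\delta n .
\end{equation}

Fix $u$ and $\zeta$, and let $Q_1:=F_u$ and $Q_2:=P_u(\cdot+\delta\zeta)$. These distribution functions, as well as $\widehat F_u$, are covariant functions of $\omega=(X^*,y)$. We apply \eqref{cov}, for the measure $\widehat\mu$, to the positive and the negative part of $e^{-\Delta_i}-1=Q_i/\widehat F_u-1$. This gives
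\begin{equation}\label{expD}
\E\int_0^\infty(e^{-\Delta_i}-1)\,dt=\E\int_{\{\widehat F_u>0\}}(Q_i-\widehat F_u)\,d\tau\le\E\int_\R(Q_i-\widehat F_u)\,d\tau .
\end{equation}
All integrals converge absolutely, also after integration over $u$ and $\zeta$, since $\mu$, $\widehat\mu$ and $\widetilde\mu$ have integrable first moments. The last inner integral is the difference of the means of the two distributions. It equals $\widehat\mu(x_u)-\mu(x_u)$ for $i=1$ and $\widehat\mu(x_u)-\widetilde\mu(x_u)+\delta\zeta$ for $i=2$. As $\nu$ and $\psi'$ are even, it integrates to zero. From \eqref{meanD} and \eqref{expD} we conclude that
\[
\E\int(e^{-\Delta_i}-1+\Delta_i)\,dM\le11\,\delta n .
\]
Since $\Delta_i\le B_i$, inequality \eqref{elem} gives
\[
\Delta_i^2\le(2+\ell)(e^{-\Delta_i}-1+\Delta_i)+B_i^2\,\one\{B_i>\ell\}.
\]
The function $k(p)=\one\{p<\delta\}\log^2p$ is admissible and has integral at most $C\delta\ell^2$. By \eqref{adm} and Lemma \ref{L4}, the last term therefore contributes at most $C\delta\ell^2n$.
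\end{proof}

It remains to show that $\Gamma_a$ is concentrated. The next lemma is deterministic and bounds the effect of one additional hyperplane. Here $\|\cdot\|_2$ is the norm of $L^2(dw)$, and $f_\alpha(x):=\int\alpha(w)\psi_w(x)\,dw$ for $\alpha\in L^1(dw)\cap L^2(dw)$.

\begin{lemma}\label{L6}
We have $\Lip(f_\alpha)^2\le\|\alpha\|_2^2/(2\delta)$. Let $\rho$ be $\delta$-log-concave, let $\rho_w$ have density $\psi_w/\rho(\psi_w)$ with respect to $\rho$, and let $f$ be Lipschitz. Then
\begin{align}
(\rho_w(f)-\rho(f))^2&\le2\delta^{-1}\Lip(f)^2\,|\log\rho(\psi_w)|,\label{one}\\
\int(\rho_w(\psi_{w'})-\rho(\psi_{w'}))^2\,dw'&\le\delta^{-2}\,|\log\rho(\psi_w)|,\label{row}\\
\int\Cov_\rho(f,\psi_w)^2\,dw&\le\delta^{-3}\Lip(f)^2 .\label{op}
\end{align}
\end{lemma}

\begin{proof}
For a unit vector $v$, the Cauchy--Schwarz inequality, Lemma \ref{L3} and \eqref{logistic} give
\[
\langle\nabla f_\alpha(x),v\rangle^2\le\|\alpha\|_2^2\int\langle u,v\rangle^2\,\delta^{-2}\,\psi'\Big(\frac{\tau-x_u}\delta\Big)^2dw\le\frac{3\,\|\alpha\|_2^2}{6\delta}.
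\]
By Jensen's inequality, the bound $\psi_w\le1$ and \eqref{herbst},
\[
s(\rho_w(f)-\rho(f))\le\log\rho_w\big(e^{s(f-\rho(f))}\big)\le|\log\rho(\psi_w)|+\frac{s^2\Lip(f)^2}{2\delta}
\]
for all $s\in\R$, which is \eqref{one}. Taking $f=f_\alpha$ in \eqref{one} and the supremum over $\|\alpha\|_2\le1$, we obtain \eqref{row}. In the same way, \eqref{op} follows from
\[
\Big|\int\alpha(w)\Cov_\rho(f,\psi_w)\,dw\Big|=|\Cov_\rho(f,f_\alpha)|\le\delta^{-1}\Lip(f)\Lip(f_\alpha),
\]
where we used \eqref{herbst} again.
\end{proof}

\begin{lemma}\label{L7}
Let $a\in[0,1]$, and let $\Gamma_a$ be defined as in Section 2 for the functional $G$ of $Y$, with $y$ held fixed. Then $\E|\Gamma_a-\E[\Gamma_a\mid y]|\le C\sqrt\delta\,\ell\,n$.
\end{lemma}

\begin{proof}
For $i=1,2$ let $\rho^i$ and $P^i$ be the measure $\widetilde\mu$ and the function $P$ which belong to $(\eta_0\cup\eta_i,y)$. This pair has the law of $(Y,y)$, and $\Gamma_a=\int\log P^1\log P^2\,d\Lambda$.

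We first truncate the logarithm. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Put $g(p):=\chi(p/\delta)\log p$ and
\[
\Gamma^*:=\int g(P^1)\,g(P^2)\,d\Lambda .
\]
By Lemma \ref{L4}, $\E\int\log^2P^i\,d\Lambda\le4n$ and $\E\int\one\{P^i<2\delta\}\log^2P^i\,d\Lambda\le C\delta\ell^2n$. The Cauchy--Schwarz inequality gives $\E|\Gamma_a-\Gamma^*|\le C\sqrt\delta\,\ell\,n$. Hence it suffices to prove that
\begin{equation}\label{goal}
\E\Var[\Gamma^*\mid y]\le C\delta\ell^2n^2 .
\end{equation}

On $[0,1]$ we have
\[
|g|\le\ell,\qquad|g'|\le C\ell\delta^{-1},\qquad|g''|\le C\ell\delta^{-2},\qquad|g(p)|\le C\ell\delta^{-1}p(1-p).
\]
By \eqref{herbst} and \eqref{logistic}, the distribution $P^i_u$ has variance at most $2/\delta$. So \eqref{gini} and $|\nu|\le3n$ show that $\int|g(P^i)|\,dw\le C\ell\delta^{-3/2}n$. In particular $\Gamma^*$ is bounded. Define
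\[
\alpha^1:=\psi(\tau/\delta)\,g'(P^1)\,g(P^2),\qquad\alpha^2:=\psi(\tau/\delta)\,g(P^1)\,g'(P^2),\qquad f^i:=f_{\alpha^i}.
\]
Then $\alpha^i\in L^1(dw)$ and $\|\alpha^i\|_2^2\le C\ell^4\delta^{-7/2}n\le C\delta^{-4}n$. Lemma \ref{L6} gives the deterministic bound
\begin{equation}\label{lipf}
\Lip(f^i)^2\le C\delta^{-5}n .
\end{equation}

Now add a point $w$ to one of $\eta_0,\eta_1,\eta_2$. This replaces $\rho^i$ by $\rho^i_w$ for one or both values of $i$. Expand the function $(p,q)\mapsto g(p)g(q)$ to first order; its second derivatives are bounded by $C\ell^2\delta^{-2}$. The linear terms integrate to $\rho^i_w(f^i)-\rho^i(f^i)$, and the remainder is controlled by \eqref{row}, since $\Lambda(dw')\le dw'$. In each of the three cases we get
\begin{equation}\label{Dgamma}
|D_w\Gamma^*|\le\sum_{i=1}^2\Big(|\rho^i_w(f^i)-\rho^i(f^i)|+C\ell^2\delta^{-4}\,|\log P^i(w)|\Big).
\end{equation}

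Let $b:=n^{-1/3}$. Where $P^i(w)\ge b$, we write $\rho^i_w(f^i)-\rho^i(f^i)=\Cov_{\rho^i}(f^i,\psi_w)/P^i(w)$ and use \eqref{op}. Elsewhere we use \eqref{one}. Together with \eqref{lipf} and Lemma \ref{L4}, this yields
\begin{align*}
\E\int(\rho^i_w(f^i)-\rho^i(f^i))^2\,\Lambda(dw)
&\le C\delta^{-5}n\Big(b^{-2}\delta^{-3}+\delta^{-1}\,\E\int\one\{P^i<b\}\,|\log P^i|\,d\Lambda\Big)\\
&\le C\delta^{-5}n\,\big(b^{-2}\delta^{-3}+\delta^{-1}n\,b\log n\big)\le C\delta^{-8}n^{5/3}\log n .
\end{align*}
The intensity measures of $\eta_0,\eta_1,\eta_2$ add up to at most $2\Lambda$. Hence \eqref{poinc}, \eqref{Dgamma} and Lemma \ref{L4} imply
\[
\E\Var[\Gamma^*\mid y]\le C\delta^{-8}n^{5/3}\log n+C\ell^4\delta^{-8}n\le C\delta^{-8}n^{5/3}\log n .
\]
Since $\delta^{-9}=n^{1/3}$ and $\log n=27\ell$, this proves \eqref{goal}.
\end{proof}

\begin{remark}\label{R2}
Suppose that $\varphi$ is concentrated on $n$ pairs of antipodal points. Then $V$ is a constant multiple of a product of $n$ independent Gamma variables with shape parameter $2$, and $\Var[\log V]=(\pi^2/6-1)n$. This example also shows that the error in Theorem \ref{T3} cannot be of smaller order than $n^{-1/2}$. We have not optimized the exponent, and our method does not reach $1/2$. The constants in Theorem \ref{T2} are not claimed to be sharp.

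Theorems \ref{T1}--\ref{T3} also apply to the section of $Z_0$ with any linear subspace, with $n$ replaced by its dimension. They apply as well to the zero cell of every STIT tessellation, which is distributed as a Poisson zero cell \cite{NW}.
\end{remark}

\begin{remark}\label{R3}
The class of hyperplane processes introduced in \cite{HS} allows $\varphi$ to be non-even. The process is then not stationary, and universality fails. Let $\nu$ be concentrated on the vertices $u_0,\dots,u_n$ of a regular simplex, with mass $1$ at $u_0$ and mass $n^2$ at each of the others. Then $V$ is a constant multiple of $(t_0+\dots+t_n)^n$, where the $t_i$ are independent exponential variables with these rates. After centring, $n^{-1}\log V$ converges in distribution to $\log t_0$. So the fluctuations are of order $n$ and are not Gaussian.

For even $\varphi$ and a fixed distance exponent $r\ne1$, Lemma \ref{L1} is not available. We leave open whether Theorem \ref{T3} then still holds uniformly in $\varphi$.
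\end{remark}

\appendix
\section{Auxiliary inequalities}

\begin{lemma}\label{LA}
Let $F$ be the distribution function of a log-concave density on $\R$. Let $k,k_*\colon(0,1]\to[0,\infty)$ be integrable and vanish at $1$. Suppose that on $(0,1)$ the function $k_*$ is positive and $k/k_*$ is non-increasing. Then
\[
\int_{\{F>0\}}F\,k(F)\,d\tau\le\frac{\int_0^1k(p)\,dp}{\int_0^1k_*(p)\,dp}\int_{\{F>0\}}F\,k_*(F)\,d\tau .
\]
\end{lemma}

\begin{proof}
On $\{0<F<1\}$ substitute $p=F(\tau)$. Then $F\,d\tau=h(p)\,dp$, where $h:=(F/F')\circ F^{-1}$ is non-decreasing because $F$ is log-concave. With $R:=k/k_*$ we thus have
\[
R(p)h(p)+R(q)h(q)\le R(p)h(q)+R(q)h(p).
\]
Integrate this inequality against $k_*(p)k_*(q)\,dp\,dq$.
\end{proof}

If $\xi,\xi'$ are independent with distribution function $F$ and variance $\sigma^2$, then
\begin{equation}\label{gini}
\int_\R F(1-F)\,d\tau=\frac12\,\E|\xi-\xi'|\le\frac{\sigma}{\sqrt2}.
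\end{equation}
For all $s\in\R$,
\begin{equation}\label{elem}
s^2\le(2+s_+)(e^{-s}-1+s).
\end{equation}
For $s\le0$ this follows from Taylor's formula, and for $s\ge0$ it is equivalent to $e^{-s}\ge(2-s)/(2+s)$.

Finally, the function $\log(1+e^z)-z\psi(z)$ equals $-p\log p-(1-p)\log(1-p)$ at $p=\psi(z)$, and is therefore non-negative. The substitution $p=\psi(z)$ gives
\begin{equation}\label{logistic}
\int_\R\psi'(z)^2\,dz=\frac16,\qquad\int_\R z^2\psi'(z)\,dz=\int_\R\big(\log(1+e^z)-z\psi(z)\big)\,dz=\frac{\pi^2}3 .
\end{equation}

\end{document}
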